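# Rotors and the Klein four-group: the Anstee–Przytycki–Rolfsen theorem without tables of tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anstee, Przytycki and Rolfsen proved that flipping a rotor of order at most 5, 4 or 3 preserves the Jones, HOMFLYPT or Kauffman polynomial respectively, and even a resolving tree. Their proof inspects three families of tangles for symmetry. We replace the inspection by one observation: any two fixed-point-free involutions of four points commute. We prove the full theorem, including its statements about resolving trees and signature.

## 1. Introduction

### Definitions

Diagrams lie on $S^2$, and links lie in $S^2\times\mathbb R\subset S^3$. The last coordinate is the *height*. Cut $S^2$ into two round discs along a circle with $2n$ equally spaced marked points, labelled by $\mathbb Z/2n$, where $n\ge3$.

Let $\rho$ be the rotation $x\mapsto x+2$. For odd $c$, the *flip* $\mu_c$ is the half-turn in space that reverses heights and acts on each disc as the reflection $x\mapsto c-x$. A flip fixes no marked point, and it preserves crossing signs.

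Let $L=R\cup S$ be a link diagram that meets the circle in the marked points, with $R$ in one disc and $S$ in the other. If $\rho R=R$, then $R$ is an *$n$-rotor* and $S$ is the *stator*. Since $\mu_{c+2}=\mu_c\rho^{-1}$, the tangle $R'=\mu_cR$ **does not depend on $c$**. The *rotant* of $L$ is $L'=R'\cup S$.

For *oriented* rotants, $\rho$ must preserve all orientations in $R$ or reverse them all. Each flip $\mu=\mu_c$ then preserves the set of inputs ($\varepsilon=1$) or exchanges it with the set of outputs ($\varepsilon=-1$). Indeed, let $s=\pm1$ distinguish inputs from outputs. The product $s(x)s(c-x)$ is invariant under $\rho$ and $\mu_c$, so it is a constant $\varepsilon$. We put $R'=\varepsilon\mu R$, where a minus sign reverses all strings. Again $R'$ does not depend on the flip.

In a *resolving tree*, each vertex other than a leaf is a diagram with a chosen crossing. Its successors are:

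- in a *bracket tree*, the $A$-smoothing and the $B$-smoothing;
- in a *skein tree*, the crossing change and the oriented smoothing;
- in a *Kauffman tree*, the crossing change, the $A$-smoothing and the $B$-smoothing.

An *isomorphism* of trees preserves these roles. For skein trees it also preserves the signs of the chosen crossings, and corresponding leaves must be isotopic oriented links. For the other trees, corresponding leaves must be *balanced isotopic*. This means that they are related by the Reidemeister moves R2 and R3 and by creating or deleting two curls of opposite sign anywhere in the diagram. Isomorphic trees give equal values of the Kauffman bracket $\langle\cdot\rangle$, the HOMFLYPT polynomial $P$, or Kauffman's polynomial $\Lambda$, respectively.

**Theorem** ([APR, Theorems 3.1–3.3]). *Let $L'$ be an $n$-rotant of $L$.*

**(a)** *If $n\le5$, then $L$ and $L'$ have isomorphic bracket trees, so $\langle L\rangle=\langle L'\rangle$. If they are knots, their signatures agree. If they are oriented rotants, their Jones polynomials $V$ agree.*

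**(b)** *If $n\le4$ and they are oriented rotants, then they have isomorphic skein trees. So $P_L=P_{L'}$, and their Alexander, Conway and Jones polynomials agree.*

**(c)** *If $n=3$, then they have isomorphic Kauffman trees, so $\Lambda_L=\Lambda_{L'}$. If they are oriented rotants, their Kauffman polynomials $F$ agree.*

### Previous work

Rotors come from graph theory [BSST, Tu]. The simplest proof of the theorem known to me is the original one, which is also the one presented in [P2]. It resolves the stator into standard tangles and then checks that each has an axis of symmetry:

- For (a), it lists the crossingless 5-string tangles (42, or ten up to rotation) and leaves $n\le4$ to the reader.
- For (b), it examines 24 generators for each pattern of inputs and outputs. Five asymmetric types occur, and these must then be excluded.
- For (c), it examines 15 generators, which are drawn in [P2].

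In (b) and (c) the crossings of each generator must also be chosen symmetrically. The signature statement is imported from [P1, Theorem 4.5].

The bounds on $n$ for the polynomials are sharp [JR]. Traczyk obtained results for all $n$ by restricting the rotor [T1], or the invariant and the orientation [T2]. These do not imply the theorem. Dąbkowski, Ishiwata, Przytycki and Yasuhara [DIPY] proved the signature statement for all $n$, using Traczyk's method to compare characteristic polynomials of Goeritz matrices.

### What is new

We keep the idea of resolving the stator, which goes back to Conway's treatment of mutation. The part of the proof that explains the bounds 5, 4 and 3 is replaced.

1. Lemma 1 constructs the axis from the way the endpoints are paired, using parity and the Klein four-group. It needs no list of tangles, no exceptional types and no distinction between orientation patterns.
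2. Lemma 2 shows, for every $n$, that crossings never obstruct a symmetry of the pairing. So one argument serves all three polynomials, and no generating set of a skein module is needed.

Sections 2 and 3 prove all the polynomial identities and construct the trees. They use only Reidemeister's theorem and the basic properties of the polynomials.

Section 4 settles the two remaining clauses. One is a reversal of orientation at the leaves of the skein trees. It is not discussed in [APR], where the argument for (b) is written out only in the linear skein. The other is the signature, for which a single Schur complement suffices.

## 2. Finding the axis

A *matching* is a partition of $\mathbb Z/2n$ into pairs, drawn as straight chords. The *length* of a chord is the cyclic distance between its ends. The arcs of a stator define a matching.

**Lemma 1.** *A matching is preserved by some flip if*

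1. *$n=3$; or*
2. *$n=4$ and no chord is a diameter; or*
3. *$n=5$ and no two chords cross.*

**Proof.** The fixed-point-free involutions of a four-point set lie in the Klein four-group, so they commute. Hence:

> $(*)$ A flip that preserves the set of four ends of two chords preserves that pair of chords.

(1) The three even points cannot be matched among themselves, so some chord $\{x,y\}$ has odd sum. The flip $\mu_{x+y}$ preserves it, and $(*)$ applies to the other two chords.

(2) By $(*)$, it suffices to find a flip that preserves one pair of chords.

Suppose some chord joins points of equal parity. Then there are both an even–even chord and an odd–odd chord. Neither is a diameter, so they are $\{x,x+2\}$ and $\{y,y+2\}$ with $x+y$ odd. The flip $\mu_{x+y+2}$ exchanges them.

Otherwise all four chords have odd sums. These sums cannot be distinct modulo 8, because $0+1+\dots+7\not\equiv1+3+5+7\pmod 8$. So two chords have the same sum $c$, and $\mu_c$ preserves both.

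(3) Each chord has an even number of points on either side, so its length is 1, 3 or 5. If a chord $\{x,y\}$ has length 5, then $\mu_{x+y}$ preserves the four points on each side of it, and $(*)$ applies to both sides.

Otherwise the marked points split into consecutive blocks, each carrying one chord or two nested chords. In each of the partitions
$$5=1+1+1+1+1=2+1+1+1=1+2+2,$$
all parts after the first are equal. So the flip that reverses the block of the first part preserves the matching. ∎

The sum in (2) is Euler's argument that a cyclic Latin square of even order has no transversal.

## 3. From matchings to links

Call a tangle diagram *layered* if it lifts to a tangle whose strings lie in disjoint horizontal slabs, with each arc strictly monotone in height, and with the closed strings unknotted and on top. Ends of arcs may slide vertically over their marked points.

Crossing changes make any diagram layered, with its arcs stacked in any prescribed order: lift the underlying curves in that way and read off the crossings. This is the usual device of descending diagrams [LM].

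**Lemma 2.** *Suppose a flip $\mu$ preserves the matching of a stator. Then crossing changes turn the stator into a layered diagram $T$ that is isotopic to $\mu T$ relative to its ends.*

**Proof.** The chords fixed by $\mu$ are perpendicular to its axis, so they are disjoint. The other chords form pairs $e_i,\mu e_i$. Stack the arcs in the order
$$e_1,\dots,e_k,\quad\text{the fixed chords},\quad\mu e_k,\dots,\mu e_1.$$
A monotone arc can be straightened within its slab by a horizontal linear isotopy. So $T$ is isotopic to this stack of straight chords together with a split unlink.

The flip reflects each chord and turns the stack upside down. This changes only the order of the fixed chords, and that order is immaterial because they are disjoint. ∎

Call a layered stator *good* if it is isotopic, relative to its ends, to its image under some flip.

### Building the trees

In each part of the theorem, $S$ has a resolving tree whose leaves are good.

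For (a), smooth all crossings of $S$. The resulting matchings are noncrossing, so their chords have odd length. In particular there is no diameter when $n=4$. Lemmas 1 and 2 apply, with no crossings to change.

For (b) and (c), Lemma 1 applies to every stator that can occur. This is immediate for $n=3$. For $n=4$, the rotation $\rho^2$ preserves orientations, so antipodal points are both inputs or both outputs, and no arc joins them. Now make the crossing changes of Lemma 2 one at a time, using each as a branching of the tree. The smoothed successors have fewer crossings, so induction on the number of crossings completes the tree.

Attach $R$ to every vertex of this tree, and attach $R'$ to every vertex of a second copy. This gives trees for $L$ and $L'$ with the same branchings.

### Comparing the leaves

Let $T$ be a good stator, with flip $\mu$. Since every flip carries $R$ to $R'$, we have isotopies of unoriented links
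$$R\cup T\;\cong\;\mu(R\cup T)\;=\;R'\cup\mu T\;\cong\;R'\cup T.\tag{1}$$

**Parts (a) and (c).** We check that the isotopy can be taken balanced. Let $\operatorname{sw}$ be the sum of the signs of those crossings at which a component of a link, or a string of a tangle, crosses itself. Flips preserve $\operatorname{sw}$. So in a sequence of Reidemeister moves from $\mu T$ to $T$, the R1 moves have signed total zero. It follows that all the diagrams in (1) have the same $\operatorname{sw}$.

Isotopic diagrams with equal $\operatorname{sw}$ are balanced isotopic, by the following standard argument. Follow a sequence of Reidemeister moves, but create each curl together with an opposite spare curl, and keep as a spare each curl that should be deleted. Small spare curls slide out of the way by R2 and R3. At the end their signs add to zero, so they cancel in pairs.

Thus the trees in (a) and (c) are isomorphic. Oriented rotants also have the same writhe $w$, because flips and total reversal preserve crossing signs. Hence $V(A^{-4})=(-A)^{-3w}\langle\cdot\rangle$ agrees in (a), and $F=a^{-w}\Lambda$ agrees in (c).

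**Part (b).** The tangles $\varepsilon\mu T$ and $T$ have the same inputs, and their closed strings form split unlinks. So they are isotopic as oriented tangles. As in (1), every oriented tangle $U$ with the same inputs as $R$ satisfies
$$(\varepsilon\mu U)\cup T\;\cong\;\varepsilon\,(U\cup T).\tag{2}$$
Taking $U=R$ shows that corresponding leaves are isotopic up to total reversal. Total reversal does not change $P$, so $P_L=P_{L'}$. The Alexander, Conway and Jones polynomials are specializations of $P$.

This proves all the polynomial identities of the theorem.

## 4. The two remaining clauses

### 4.1. Removing the reversal in (b)

An isomorphism of skein trees requires leaves that are isotopic with their orientations. We obtain this by prolonging the trees. We use the classical fact that an oriented link with at most two bridges is isotopic to its reverse, with each component carried to itself [BZ, Chapter 12].

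**Lemma 3.** *Let $T$ be a layered oriented stator with $n\le4$, and let $U$ be a compatibly oriented diagram in the other disc. Then crossing changes in $U$ make $U\cup T$ isotopic to its reverse.*

**Proof.** Make all closed strings of the two tangles into a split unlink, and ignore them. Lift each arc of $U$ monotonically and generically between the heights of its two ends.

A generic level sphere meets each arc of $U$ at most once, and it meets $T$ at most once. The total is even and at most 5, so it is 0, 2 or 4. Cutting along the levels with 0 or 2 points expresses the link in terms of split unions and connected sums of links with at most two bridges. Reverse each piece by an isotopy. ∎

By the induction used in Section 3, we can resolve the rotor of each leaf $R\cup T$ until every new leaf $U\cup T$ is isotopic to its reverse. Resolve the corresponding crossings of $R'=\varepsilon\mu R$ in $R'\cup T$. They have the same signs, and the new leaves are $(\varepsilon\mu U)\cup T$. By (2), corresponding leaves are now isotopic as oriented links. This completes (b).

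### 4.2. The signature in (a)

Colour a knot diagram as a checkerboard. At a crossing $p$, put $\eta(p)=-1$ if the $A$-smoothing joins the white corners, and $\eta(p)=1$ otherwise. Let $G$ be the symmetric matrix of the Goeritz form
$$\sum_p\eta(p)\,\bigl(u_{X(p)}-u_{Y(p)}\bigr)^2.$$
There is one variable for each white region, and $X(p),Y(p)$ are the white regions at $p$. The Gordon–Litherland formula [GL] says
$$\sigma=\operatorname{sign}G-\tfrac12\Bigl(w+\sum_p\eta(p)\Bigr).\tag{3}$$
Here the positive trefoil has signature $-2$. The correction term is the sum of $\eta$ over the crossings of type II, which are those whose sign equals $\eta$. The customary deletion of a row and column of $G$ does not affect its signature.

Let $L,L'$ be knots as in (a). We compare the terms of (3).

**The writhe.** Every knot satisfies $V(1)=1$ and $V'(1)=0$ [J, §12]. So the logarithmic derivative of the bracket at $A=1$ is $3w$. Since $\langle L\rangle=\langle L'\rangle$, the writhes agree.

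**The sum of $\eta$.** Colour both diagrams so that the boundary gaps $g_i=(2i,2i+1)$ are white. The flip $\mu_1$ sends $g_i$ to $g_{-i}$, so it preserves colours. Being a rotation of space, it also preserves $A$-smoothings. Hence it preserves $\eta$, and the sums agree.

**The matrix.** Let $X_i$ be the white region of the rotor disc that contains $g_i$. Since $\rho X_i=X_{i+1}$, the distinct $X_i$ are indexed by $\mathbb Z/m$ for some $m\mid n$. In $R'$ the gap $g_i$ lies in $\mu_1X_{-i}$, so $R$ and $R'$ connect the same gaps. This identifies the *outer* white regions of $L$ and $L'$, meaning those not contained in the rotor disc. Identify the remaining, *inner*, white regions by $\mu_1$.

Write the Goeritz matrix of $R$ as $\left(\begin{smallmatrix}H&W\\W^{\mathsf T}&N\end{smallmatrix}\right)$, listing the $X_i$ first and the inner regions second. Let $E$ be the $0$–$1$ matrix whose $i$th row marks the outer region containing $X_i$. Let $G_S$ be the contribution of the stator. Then
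$$G_L=\begin{pmatrix}G_S+E^{\mathsf T}HE&E^{\mathsf T}W\\W^{\mathsf T}E&N\end{pmatrix}.$$
Taking the Schur complement over $\mathbb Q(\lambda)$ gives
$$\det(G_L-\lambda I)=\det(N-\lambda I)\,\det\bigl(G_S-\lambda I+E^{\mathsf T}CE\bigr),$$
where $C=H-W(N-\lambda I)^{-1}W^{\mathsf T}$. The same formulas hold for $L'$ with $E$ replaced by $JE$, where $J$ is the permutation matrix of $i\mapsto-i$.

The matrix $C$ is symmetric, and it is circulant because $\rho R=R$. Shifting both indices by $-i-j$ gives
$$C_{ij}=C_{ji}=C_{-i,-j},$$
that is, $J^{\mathsf T}CJ=C$. This is the principle behind the electrical rotors of [BSST].

So $G_L$ and $G_{L'}$ have the same characteristic polynomial, as first shown in [DIPY], and hence the same signature. By (3), $\sigma(L)=\sigma(L')$. This completes the proof of the theorem. ∎
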